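# Collapse of many-body boson stars: a short proof by conditioning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Nguyen's theorem on the blow-up of many-body boson stars near the critical coupling. Freezing all particles but one produces a random one-body wave function. We show that it almost minimizes the Hartree energy and that it barely changes when finitely many of the frozen particles are resampled. Its law is then the measure the theorem asks for. The proof uses no de Finetti theorem, no second moment estimate and no uniqueness of the limiting profile. It covers $a_N=a_*-N^{-\alpha}$ for all $0<\alpha<2/3$.

## 1. The theorem

Fix $m,p>0$. Put $q=\min\{p,1\}$ and $h=\sqrt{-\Delta+m^2}+|x|^p$ on $L^2(\mathbb R^3)$, and consider the quadratic form
$$
H_N=\sum_{i=1}^N h_i-\frac{a_N}{N-1}\sum_{i<j}\frac1{|x_i-x_j|}.
$$
A *state* is a normalized symmetric function $\Psi$ in the form domain of $\sum_i h_i$. Its $k$-particle density matrix, normalized to trace one, is $\gamma^{(k)}_\Psi$. Let $E_N$ be the infimum of $N^{-1}\langle\Psi,H_N\Psi\rangle$ over all states.

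Write $\|\cdot\|$ for the $L^2$ norm, and set
$$
T(v)=\|(-\Delta)^{1/4}v\|^2,\qquad D(f,g)=\iint\frac{f(x)g(y)}{|x-y|}\,dx\,dy,\qquad D(f)=D(f,f).
$$
The critical coupling $a_*$ is the largest constant for which
$$
J(v):=\|v\|^2\,T(v)-\frac{a_*}2D(|v|^2)\ge0\qquad\text{for all }v\in H^{1/2}(\mathbb R^3).\tag{1}
$$
Let $\mathcal G$ be the set of positive symmetric-decreasing functions $Q$ with $\|Q\|^2=T(Q)=\frac{a_*}2D(Q^2)=1$. They minimize $J$, so they solve $\sqrt{-\Delta}\,Q+Q=a_*(|x|^{-1}*Q^2)Q$. Define
$$
U(v)=\mathbf 1_{p\ge1}\,\frac{m^2}2\|(-\Delta)^{-1/4}v\|^2+\mathbf 1_{p\le1}\int|x|^p|v|^2,
\qquad
\Lambda=\Big(q\,a_*\inf_{\mathcal G}U\Big)^{\frac1{q+1}}.
$$
These are the set $\mathcal G$ and the constant $\Lambda$ of [1]. Finally, put
$$
\varepsilon=\varepsilon_N=a_*-a_N,\qquad \ell=\ell_N=\Lambda\,\varepsilon^{-1/(q+1)}.
$$

**Theorem.** *Assume that $\varepsilon_N\to0$ and $N^{2/3}\varepsilon_N\to+\infty$.*

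**(a)** *For large $N$, $H_N$ has a ground state, and*
$$
E_N=\varepsilon_N^{\frac q{q+1}}\Big(\frac{q+1}q\cdot\frac\Lambda{a_*}+o(1)\Big).
$$

**(b)** *Let $p\le1$. Let $\Psi_N$ be states with $\langle\Psi_N,H_N\Psi_N\rangle=NE_N(1+o(1))$, for example ground states, and put $\Phi_N=\ell_N^{-3N/2}\Psi_N(\ell_N^{-1}\,\cdot\,)$. Every subsequence has a further subsequence along which*
$$
\operatorname{Tr}\Big|\gamma^{(k)}_{\Phi_N}-\int|Q^{\otimes k}\rangle\langle Q^{\otimes k}|\,d\mu(Q)\Big|\to0\qquad\text{for all }k\ge1,
$$
*for some Borel probability measure $\mu$ supported on $\mathcal G$.*

### Previous results

Nguyen [1, Theorem 1] treated $\varepsilon_N=N^{-\alpha}$. He proved (a) for $0<\alpha<1/3$, and (b) for exact ground states when $0<\alpha<p/(17p+15)$.

His proof of (a) quotes the many-body bound of Lieb and Yau [2] and the Hartree blow-up analysis of [3, 4, 5]. His proof of (b) adds two-body operator inequalities, a second moment estimate, an eigenvalue-counting bound, two quantum de Finetti theorems, and an argument that locates the support of $\mu$. I know of no other proof of the theorem in the literature, but two later results offer shortcuts.

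* Frank, Hoffmann-Ostenhof, Laptev and Solovej [6, §2.7] gave a short proof that the massless, untrapped Hamiltonian is nonnegative for $a_N\le a_*-CN^{-2/3}$. They use Lévy-Leblond's splitting [7] with a single light particle. Their result concerns the critical constant, not the states.
* A recent preprint of Chen, Guo, Wei and Yu [8] proves that $\mathcal G$ is a single point. As noted in [1], uniqueness makes the Feynman–Hellmann argument of [9] available for (b). That route rests on [8], whose proof is much longer than this note.

### What is new

The main new point is the proof of (b). All the tools listed above for (b) are replaced by one elementary resampling lemma (Lemma 2) and a second use of the electrostatic inequality that gives (a). This also extends (b) to approximate ground states and to all $\alpha<2/3$.

The electrostatic inequality (Lemma 1) is the argument of [6], written with conditional densities, and the exponent $2/3$ is theirs. The one-body Lemma 3 is a version of the Hartree results in [1, 3, 4, 5]. Both are proved in full below. Conditional wave functions are a standard notion [10]. Obtaining approximate product structure by measuring some of the particles is also the idea behind the de Finetti theorems of Brandão and Harrow [11].

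### Standard facts

Besides basic functional analysis and probability, we use only the following one-body facts.

**(F1)** Kato's inequality $\int|v|^2/|x|\le\frac\pi2T(v)$ holds [12]. The form $D$ is continuous on $L^{6/5}$. The space $H^{1/2}(\mathbb R^3)$ embeds in $L^3$, and compactly in $L^r_{\rm loc}$ for $r<3$ [13]. Hence the sets $\{\|v\|=1,\ T(v)+\int|x|^p|v|^2\le C\}$ are compact in $L^2$, and $h$ has compact resolvent.

**(F2)** Let $v^*$ be the symmetric-decreasing rearrangement of $|v|$. Then $\int fg\le\int f^*g^*$ for $f,g\ge0$. Replacing $v$ by $v^*$ does not decrease $D(|v|^2)$, and does not increase $T(v)$ or $\langle v,hv\rangle$. See [13, Chapter 3 and §7.17]. The proof for the kinetic energy is the same for all $m\ge0$, since $e^{-t\sqrt{-\Delta+m^2}}$ has a positive symmetric-decreasing kernel.

**(F3)** The set $\mathcal G$ is nonempty. Every normalized $v$ with $J(v)=0$ has the form $e^{i\theta}b^{3/2}Q(bx-x_0)$ with $Q\in\mathcal G$, $\theta\in\mathbb R$, $b>0$ and $x_0\in\mathbb R^3$. Every $Q\in\mathcal G$ lies in $H^1$ and satisfies $Q(x)\le C(1+|x|)^{-4}$. These facts come from [2, 13, 14] and are collected in [15, §2]. They are also the background assumed in [1].

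We record two consequences.

First, $0<\Lambda<\infty$. Finiteness follows from the decay in (F3). For $Q\in\mathcal G$, the inequalities of Jensen and Kato give $\|(-\Delta)^{-1/4}Q\|^2\ge1$ and $\int|x|^pQ^2\ge(2/\pi)^p$, which proves positivity.

Second, the sets $\mathcal G$ and
$$
K=\{e^{i\theta}Q:\theta\in\mathbb R,\ Q\in\mathcal G\}
$$
are closed in $L^2$. Indeed, an $L^2$-limit $Q$ of elements of $\mathcal G$ is normalized and symmetric-decreasing, and (F1) gives $T(Q)\le1=\frac{a_*}2D(Q^2)$. So $Q\in\mathcal G$ by (1) and (F3).

From now on $N$ is large enough that $0<a_N<a_*$.

## 2. The conditional wave function

Let $\Psi$ be a state, and let $(X_1,\dots,X_N)$ be random points with joint density $|\Psi|^2$. The *conditional wave function* is the random unit vector
$$
u=\frac{\Psi(\,\cdot\,,X_2,\dots,X_N)}{\|\Psi(\,\cdot\,,X_2,\dots,X_N)\|}\in L^2(\mathbb R^3).
$$
By Fubini's theorem, $\gamma^{(1)}_\Psi=\mathbb E\,|u\rangle\langle u|$. Therefore
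$$
N^{-1}\langle\Psi,H_N\Psi\rangle=\mathbb E\langle u,hu\rangle-\frac{a_N}2W,
\qquad W:=\mathbb E\,|X_1-X_2|^{-1}.\tag{2}
$$
Kato's inequality shows that $W<\infty$.

For $1\le k<N$, put $Z=(X_{k+1},\dots,X_N)$ and $\rho_k=\mathbb E\big[\,|u|^2\mid Z\,\big]$. Thus $\rho_k$ is the conditional density of $X_1$ given $Z$, and $\rho_1=|u|^2$.

**Lemma 1** (after [6, Proposition 3 and §§2.6–2.7])**.** *For $1\le k<N$,*
$$
W\le\mathbb E\,D(\rho_k)+9\,(N-k)^{-2/3}\,\mathbb E\,T(u).
$$

*Proof.* Give the set of balls $B=B(z,r)$ the measure $dB=\pi^{-1}r^{-5}\,dz\,dr$. The Fefferman–de la Llave formula [16] is
$$
\frac1{|x-y|}=\int\mathbf 1_B(x)\mathbf 1_B(y)\,dB,
\qquad\text{so that}\qquad
D(f)=\int\Big(\int_Bf\Big)^2dB.\tag{3}
$$
By scaling it suffices to check it at $|x-y|=2$, where the integral is $\frac23\int_1^\infty(2r+1)(r-1)^2r^{-5}dr=\frac12$.

Let $n=N-k$. For a ball $B$, let $t=\int_B\rho_k=\mathbb P(X_1\in B\mid Z)$, and let $s$ be the number of points of $Z$ in $B$. Then
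$$
\frac{2ts}n\le t^2+\frac{s(s-1)}{n^2}+\frac{2t}n\,\mathbf 1_{s\ge1}.
$$
This is trivial for $s=0$. For $s\ge1$ it follows from $2t(s-1)/n\le t^2+(s-1)^2/n^2$. Take expectations and integrate over $B$. By (3) and the symmetry of $|\Psi|^2$,
$$
2W\le\mathbb E\,D(\rho_k)+\frac{n-1}nW+\frac2n\,\mathbb E\int\mathbf 1_B(X_1)\mathbf 1_{s\ge1}\,dB.
$$

Let $\delta(x)=\min_{j>k}|x-X_j|$. A ball containing $X_1$ and a point of $Z$ has radius at least $\delta(X_1)/2$. The last integral is therefore at most $\frac43\int_{\delta(X_1)/2}^\infty r^{-2}dr=\frac8{3\delta(X_1)}$. Hence
$$
W\le\mathbb E\,D(\rho_k)+\frac{16}{3n}\,\mathbb E\int\frac{|u|^2}\delta .
$$
The set $\{\delta<r\}$ is a union of $n$ balls of radius $r$, so $(1/\delta)^*\le n^{1/3}/|x|$. By (F2) and Kato's inequality, $\int|u|^2/\delta\le\frac\pi2n^{1/3}T(u)$. Since $8\pi/3<9$, the lemma follows. ∎

Now keep $Z$ and draw $X_2,\dots,X_k$ afresh from their joint conditional law given $Z$. Let $u'$ be the conditional wave function of the new configuration. Given $Z$, the vectors $u$ and $u'$ are independent and identically distributed.

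**Lemma 2** (resampling)**.** *For $1\le k<N$,*
$$
\mathbb E\,D\big(|u|^2-|u'|^2\big)=2\,\mathbb E\,D(\rho_1)-2\,\mathbb E\,D(\rho_k),\tag{4}
$$
$$
\operatorname{Tr}\Big|\gamma^{(k)}_\Psi-\mathbb E\,|u^{\otimes k}\rangle\langle u^{\otimes k}|\Big|
\le2\sqrt{k\,\big(1-\mathbb E\,|\langle u,u'\rangle|^2\big)}.\tag{5}
$$

*Proof.* Conditional independence gives $\mathbb E\,D(|u|^2,|u'|^2)=\mathbb E\,D(\rho_k)$. Expanding the square gives (4). All terms are finite by (1) and the Cauchy–Schwarz inequality for $D$.

For (5), let $\psi=\Psi(\,\cdot\,,Z)/\|\Psi(\,\cdot\,,Z)\|$, a random symmetric function of $k$ particles. By Fubini's theorem,
$$
\gamma^{(k)}_\Psi=\mathbb E\,|\psi\rangle\langle\psi|,
\qquad
\gamma^{(1)}_\psi=\mathbb E\big[\,|u'\rangle\langle u'|\mid Z\,\big].
$$
Let $P_i$ be the projection $|u\rangle\langle u|$ acting on the $i$-th variable. These projections commute, so $1-P_1\cdots P_k\le\sum_{i=1}^k(1-P_i)$. Testing on $\psi$ gives
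$$
1-|\langle u^{\otimes k},\psi\rangle|^2\le k\big(1-\langle u,\gamma^{(1)}_\psi u\rangle\big).
$$
By conditional independence, the right side has mean $k(1-\mathbb E|\langle u,u'\rangle|^2)$. For unit vectors $f$ and $g$, the trace norm of $|f\rangle\langle f|-|g\rangle\langle g|$ is $2\sqrt{1-|\langle f,g\rangle|^2}$. The triangle inequality and Jensen's inequality now give (5). ∎

## 3. The Hartree functional

For normalized $v$, let $\mathcal E_N(v)=\langle v,hv\rangle-\frac{a_N}2D(|v|^2)$. By (1),
$$
\mathcal E_N(v)\ge\frac\varepsilon{a_*}\langle v,hv\rangle\ge\frac\varepsilon{a_*}T(v).\tag{6}
$$
Put $c=a_*\Lambda^{-q-1}$, so that $c\inf_{\mathcal G}U=1/q$ and $a_*/(\varepsilon\ell)=c\,\ell^q$. Rescaling gives the exact identity
$$
F_N(v):=\frac{a_*}{\varepsilon\ell}\,\mathcal E_N\big(\ell^{3/2}v(\ell\,\cdot)\big)
=\frac{a_N}\varepsilon J(v)+T(v)+c\,U_N(v),\tag{7}
$$
where
$$
U_N(v)=\ell^{q-1}\int\frac{m^2\,|\hat v(\xi)|^2\,d\xi}{\sqrt{|\xi|^2+m^2\ell^{-2}}+|\xi|}+\ell^{q-p}\int|x|^p|v|^2 .
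$$
All three terms in (7) are nonnegative. Put $\kappa=1+1/q$.

**Lemma 3.** *We have $\inf F_N\to\kappa$. If $p\le1$, then for every $\sigma>0$ there is $\tau>0$ such that, for all large $N$ and all normalized $v$,*
$$
F_N(v)\le\kappa+\tau\quad\Longrightarrow\quad\operatorname{dist}_{L^2}(v,K)\le\sigma.\tag{8}
$$

*Proof. Upper bound.* Fix $Q\in\mathcal G$. If $p\le1$, then $F_N(Q)=1+cU_N(Q)\to1+cU(Q)$ by dominated convergence.

If $p>1$, we truncate $Q$. Let $0\le\chi\le1$ be smooth, supported in the unit ball and equal to $1$ near $0$, and put $w=\chi(\cdot/\ell)Q$. By (F3), and since $\varepsilon=\Lambda^2\ell^{-2}$,
$$
\|Q-w\|_{H^{1/2}}^2\le\|Q-w\|\,\|Q-w\|_{H^1}=O(\ell^{-5/2})=o(\varepsilon).
$$
On real-valued functions in $H^{1/2}$, $J$ is a continuous polynomial that attains its minimum $0$ at $Q$. Hence $J(w)=O(\|Q-w\|^2_{H^{1/2}})=o(\varepsilon)$. Moreover,
$$
U_N(w)\le U(w)+\int_{|x|\le\ell}(|x|/\ell)^{p-1}\,|x|\,Q^2\longrightarrow U(Q).
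$$
Here $U(w)\to U(Q)$ because $w\to Q$ in $L^1\cap L^2$, and the integral tends to $0$ by dominated convergence. Thus $\limsup F_N(w/\|w\|)\le1+cU(Q)$.

In both cases, taking the infimum over $Q$ gives $\limsup_N\,(\inf F_N)\le\kappa$.

*Lower bound.* Suppose that $F_N(v_N)\to L<\infty$ along a subsequence. We pass to further subsequences freely. If $p>1$, only $\inf F_N$ matters, so by (F2) we may assume $v_N=v_N^*$.

By (7), $J(v_N)\to0$, while $T(v_N)$ and $U_N(v_N)$ are bounded. So $v_N\rightharpoonup v$ in $H^{1/2}$, with $\|v\|\le1$. The convergence is strong in $L^{12/5}$:

* If $p\le1$, then $\int|x|^p|v_N|^2$ is bounded. So $v_N\to v$ in $L^2$, and we interpolate with $L^3$.
* If $p>1$, the convergence holds locally, and the bound $v_N(x)\le C|x|^{-3/2}$ controls the tails.

Hence $D(|v_N|^2)\to D(|v|^2)$, and
$$
T(v)\le\lim T(v_N)=\frac{a_*}2D(|v|^2)\le\|v\|^2\,T(v).\tag{9}
$$

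We claim that $v\ne0$. For $p\le1$ this follows from the $L^2$ convergence. For $p>1$, if $v=0$ then $T(v_N)\to0$ by (9). Jensen's inequality would then give $U_N(v_N)\ge m^2/(2T(v_N)+m/\ell)\to\infty$, a contradiction.

So (9) forces $\|v\|=1$ and $J(v)=0$. Thus $v_N\to v$ in $L^2$, and $v=e^{i\theta}b^{3/2}Q(bx-x_0)$ as in (F3). Fatou's lemma, in $x$ and in $\xi$, gives
$$
L\ge T(v)+cU(v)=b+b^{-q}\,c\,U\big(Q(\cdot-x_0)\big)\ge b+\frac{b^{-q}}q\ge\kappa.\tag{10}
$$
The middle inequality uses $U(Q(\cdot-x_0))\ge U(Q)$. To see this, note that the first term of $U$ is translation invariant. For the second term, present when $p\le1$, the substitution $x\mapsto x_0-x$ gives
$$
\int|x|^p\big(Q(x-x_0)^2-Q(x)^2\big)dx=\frac12\int\big(|x|^p-|x-x_0|^p\big)\big(Q(x-x_0)^2-Q(x)^2\big)dx.
$$
The integrand on the right is nonnegative. The integral is strictly positive for $x_0\ne0$, because $Q$ is not periodic. This proves (10), and hence $\inf F_N\to\kappa$.

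Finally, let $p\le1$. If (8) failed, there would be a sequence as above with $L\le\kappa$ and $\operatorname{dist}(v_N,K)>\sigma$. Equality in (10) forces $b=1$ and $x_0=0$. Then $v_N\to v\in K$, a contradiction. ∎

## 4. Proof of the theorem

### Part (a)

Insert Lemma 1 with $k=1$ into (2), and absorb the error term using (6). For every state $\Psi$ we obtain
$$
N^{-1}\langle\Psi,H_N\Psi\rangle\ge(1-\eta_N)\,\mathbb E\,\mathcal E_N(u),
\qquad
\eta_N=\frac{5a_*^2}{\varepsilon\,(N-1)^{2/3}}\to0.\tag{11}
$$
When $\eta_N<1$, (6) and (11) give
$$
(1-\eta_N)\frac\varepsilon{a_*}\sum_ih_i\le H_N\le\sum_ih_i .
$$
So the form $H_N$ is closed, its operator has compact resolvent, and a ground state exists.

By (11) and the trial states $v^{\otimes N}$,
$$
(1-\eta_N)\inf\mathcal E_N\le E_N\le\inf\mathcal E_N .
$$
Lemma 3 now gives $E_N=\frac{\varepsilon\ell}{a_*}(\kappa+o(1))$. Since $\varepsilon\ell=\Lambda\varepsilon^{q/(q+1)}$, this is (a).

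### Part (b)

From now on $u$, $u'$, $\rho_k$ and $W$ refer to the rescaled state $\Phi_N$. The conditional wave function of $\Psi_N$ has the same law as $\ell^{3/2}u(\ell\,\cdot)$.

**Step 1: the law of $u$ concentrates on $K$.** By (11) and part (a),
$$
\mathbb E\,F_N(u)\le\kappa+o(1).
$$
Since $F_N\ge\kappa-o(1)$ uniformly, Markov's inequality gives $F_N(u)\to\kappa$ in probability. By (8), $\operatorname{dist}(u,K)\to0$ in probability.

By (7), $\mathbb E\big[T(u)+\int|x|^p|u|^2\big]$ is bounded. So by (F1) the laws of $u$ are tight on the unit sphere of $L^2$. Since $K$ is closed, all their weak limits are supported on $K$.

**Step 2: resampling changes $u$ asymptotically only by a phase.** Fix $k$. Dropping the mass and the trap from $H_N$ gives
$$
\ell\Big(\mathbb E\,T(u)-\frac{a_N}2W\Big)\le N^{-1}\langle\Psi_N,H_N\Psi_N\rangle=O(\varepsilon\ell).
$$
Apply in turn (1), this bound, and Lemma 1, recalling that $\mathbb E\,T(u)$ is bounded:
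$$
\mathbb E\,D(\rho_1)\le\frac2{a_*}\mathbb E\,T(u)\le W+o(1)\le\mathbb E\,D(\rho_k)+o(1).
$$
By (4), it follows that $\mathbb E\,D(|u|^2-|u'|^2)\to0$.

By Step 1, the laws of the pairs $(u,u')$ are tight, and any weak limit $\Pi$ is supported on $K\times K$. Formula (3) extends $(v,v')\mapsto D(|v|^2-|v'|^2)$ to a function on $L^2\times L^2$ with values in $[0,\infty]$. This function is lower semicontinuous by Fatou's lemma, so its $\Pi$-integral is zero. It vanishes only when $|v|^2$ and $|v'|^2$ give every ball the same mass, that is, when $|v|=|v'|$.

Two elements of $K$ with the same modulus differ by a constant phase. Hence $|\langle v,v'\rangle|=1$ for $\Pi$-almost every $(v,v')$. This holds for every weak limit $\Pi$, so $\mathbb E\,|\langle u,u'\rangle|^2\to1$. By (5),
$$
\operatorname{Tr}\Big|\gamma^{(k)}_{\Phi_N}-\mathbb E\,|u^{\otimes k}\rangle\langle u^{\otimes k}|\Big|\to0\qquad\text{for every }k.\tag{12}
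$$

**Step 3: conclusion.** By Step 1 and Prokhorov's theorem, every subsequence has a further subsequence along which the law of $u$ converges weakly to a probability measure $\nu$ on $K$.

For each $k$, the map $v\mapsto|v^{\otimes k}\rangle\langle v^{\otimes k}|$ is bounded and continuous from the unit sphere into the trace class. By Skorokhod's representation theorem and dominated convergence,
$$
\mathbb E\,|u^{\otimes k}\rangle\langle u^{\otimes k}|\longrightarrow\int_K|v^{\otimes k}\rangle\langle v^{\otimes k}|\,d\nu(v)
$$
in trace norm. Let $\mu$ be the image of $\nu$ under $v\mapsto|v|$. It is supported on $\mathcal G$, and it gives the same integral because the integrand does not depend on the phase. Together with (12), this proves (b). ∎

**Remark.** If one also uses the uniqueness theorem [8, Theorem 1.1], then $\mathcal G=\{Q\}$. Part (b) then gives $\gamma^{(k)}_{\Phi_N}\to|Q^{\otimes k}\rangle\langle Q^{\otimes k}|$ in trace norm along the whole sequence.
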